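# Sharp rates and exact asymptotics for equal-weight quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best approximation, in the Wasserstein distance $W_p$, of a probability measure on $\mathbb R^d$ by $N$ equally weighted points. For every tail profile and every $N$, we determine the worst-case error up to constants independent of the dimension. This settles the critical case left open by Seeger: the logarithm in his bound can be removed for bounded measures, and is necessary under a moment condition of finite order. We then prove that the normalized worst-case error converges in every regime, and we compute its dependence on the moment order at and above the critical dimension. Finally, for $0<p<d$ we prove the equal-weight analogue of Zador's theorem, with an arbitrary singular part and under an optimal tail condition. This answers two questions of Quattrocchi.

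## 1. Introduction

Let $d\ge1$ and $0<p<q\le\infty$. For a probability measure $\mu$ on Euclidean $\mathbb R^d$ with finite $p$-th moment, put
$$e_N(\mu)=\inf_{a_1,\dots,a_N\in\mathbb R^d}W_p\Big(\mu,\frac1N\sum_{i=1}^N\delta_{a_i}\Big),\qquad E_N=\sup\{e_N(\mu):m_q(\mu)\le1\}.$$
Here $m_q(\mu)=(\int|x|^q\,d\mu)^{1/q}$, and $m_\infty(\mu)=\sup_{\operatorname{supp}\mu}|x|$. We write $\omega_d$ for the volume of the unit ball and set
$$\frac1{d_*}=\frac1p-\frac1q,\qquad \theta=\Big(1-\frac pd\Big)_+ .$$

### 1.1 Previous results

Seeger [Se, Theorem 1.1] proved
$$E_N\le C_{d,p,q}\begin{cases}N^{-1/\max(d,d_*)},&d\ne d_*,\\ N^{-1/d}\log(1+N)^{1/d},&d=d_*.\end{cases}\tag{1}$$
This extends bounds of Mérigot–Mirebeau [MM], Chevallier [Ch] and Quattrocchi [Q], the one-dimensional results of [XB, BJ], and the bounds obtained by random sampling [DSS, FG, F]. Under a weak $q$-th moment bound, [Se, Theorem 1.2] gives the same estimate with $\log(1+N)^{1/p}$ in the critical case.

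For $d\neq d_*$ the exponent in (1) is optimal. For $d=d_*$, Seeger leaves open whether the logarithm is necessary, noting that it is not when $d=1$ and $q=\infty$.

For a fixed measure, the best asymptotic result we know is [Q, Theorem 1.1]. Let $1\le p<d$, and let $\mu=\rho\,dx+\mu^s$, with $\mu^s$ singular, have a finite moment of some order greater than $dp/(d-p)$. Then
$$\kappa_0\int_{\mathbb R^d\setminus\operatorname{supp}\mu^s}\rho^\theta\le\liminf_N N^{p/d}e_N(\mu)^p\le\limsup_N N^{p/d}e_N(\mu)^p\le\kappa\int_{\mathbb R^d}\rho^\theta .\tag{2}$$
Here $\kappa_0\le\kappa$ are the asymptotic constants of the unit cube for free and for equal weights, respectively. Quattrocchi proves that the limit exists for uniform measures, and for $d=2$ when $\rho=0$ a.e. on $\operatorname{supp}\mu^s$. He leaves open whether it exists in general, and whether $\operatorname{supp}\mu^s$ can be removed from the lower bound.

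### 1.2 New results

Let $T_\mu(r)=\mu(|x|>r)$ and $\psi(t)=\min\{t,t^\theta\}$, with $\psi(0)=0$. Define
$$\Psi_N(\mu)=\frac1N\int_0^\infty\psi\big(NT_\mu(r)\big)\,pr^{p-1}\,dr .$$

**Theorem 1 (sharp bound for every tail).** Let $d,N\ge1$ and $p>0$, and let $\mu$ be a probability measure with finite $p$-th moment. Then
$$e_N(\mu)^p\le5\cdot45^p\,\Psi_N(\mu).$$
Conversely, there is a probability measure $\tilde\mu$ with $T_{\tilde\mu}\le T_\mu$ and
$$e_N(\tilde\mu)^p\ge\tfrac18\,32^{-p}\,\Psi_N(\mu).$$
If $p\le d$, the same $\tilde\mu$ works for all $N$.

**Corollary 2.** For all $d,p,q,N$,
$$\frac{8^{-1/p}}{32}A_N\le E_N\le45\cdot5^{1/p}A_N,\qquad A_N=N^{-1/d_*}\Big(1+\theta^{d_*/p}\int_1^Nt^{-d_*/d}\,dt\Big)^{1/d_*}.$$
In the critical case $d=d_*$ the following hold.

1. If $q=\infty$, so that $p=d$, then $E_N\asymp N^{-1/d}$. The logarithm in (1) can be removed.
2. If $q<\infty$, then $E_N\asymp(\log(1+N)/N)^{1/d}$. Nevertheless, $e_N(\mu)=o\big((\log N/N)^{1/d}\big)$ for each fixed $\mu$ with $m_q(\mu)<\infty$.
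3. If $q<\infty$, there is a single $\mu$ with $T_\mu(r)\le r^{-q}$ and $e_N(\mu)\ge cN^{-1/d}(\log N)^{1/p}$ for all $N$. Thus the critical bound in [Se, Theorem 1.2] is sharp.

The next theorem replaces (1) by an asymptotic equality. For $p<d$ it involves a constant $\beta=\beta_{p,d}$, independent of $q$. Both $\beta$ and the cube constant $\kappa=\kappa_{p,d}$ are defined in Lemma 9, where we show that
$$\frac d{d+p}\le\omega_d^{p/d}\kappa\le\omega_d^{p/d}\beta\le\frac d{d-p}.\tag{3}$$

**Theorem 3 (exact worst-case asymptotics).**

(a) If $d<d_*$, or if $q=\infty$ and $p=d$, then $N^{1/d_*}E_N$ converges to a limit in $(0,\infty)$.

(b) If $d=d_*$ and $q<\infty$, then
$$\lim_{N\to\infty}\Big(\frac N{\log N}\Big)^{p/d}E_N^p=\beta\,\Big(\frac{d\,\omega_d}q\Big)^{p/d}.$$

(c) If $d>d_*$, then $\lim_{N\to\infty} N^{p/d}E_N^p=\beta J$. Here $J=\omega_d^{p/d}$ if $q=\infty$. If $q<\infty$, then, with $u=d/q$ and $v=d/d_*$,
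$$J=\frac{u+v-1}{v-1}\Big(\frac{v-1}u\Big)^{p/q}\Big(\omega_d\frac{\Gamma(u+1)\Gamma(v)}{\Gamma(u+v)}\Big)^{p/d}.$$

For $p<d$ put
$$\Lambda(\mu)=\int_0^\infty T_\mu(r)^\theta\,pr^{p-1}\,dr .$$
This is finite exactly when $|x|$ belongs to the Lorentz space $L^{dp/(d-p),\,p}(\mu)$, which is weaker than the moment assumption in (2).

**Theorem 4 (Zador's theorem for equal weights).** Let $0<p<d$, and let $\mu=\rho\,dx+\mu^s$ be a probability measure with finite $p$-th moment.

(a) One always has $\liminf_N N^{p/d}e_N(\mu)^p\ge\kappa\int_{\mathbb R^d}\rho^\theta$.

(b) If $\Lambda(\mu)<\infty$, then
$$\lim_{N\to\infty}N^{p/d}e_N(\mu)^p=\kappa\int_{\mathbb R^d}\rho^{1-p/d}\,dx<\infty .$$

(c) If $\Lambda(\mu)=\infty$, there is a purely atomic probability measure $\hat\mu$ with $T_{\hat\mu}\le T_\mu$ and $\limsup_N N^{1/d}e_N(\hat\mu)=\infty$. Hence no weaker upper bound on the tail implies the formula in (b).

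We do not compute $\kappa$, $\beta$ or the limit in Theorem 3(a) exactly. Quattrocchi's conjecture that $\kappa_0=\kappa$ is neither used nor proved.

### 1.3 Sources of the methods

Ordering along a space-filling curve is a classical device for the travelling salesman problem [St], and has also been used to bound transport distances [LMXY]. Decompositions into shells appear in [DSS, FG, Se], and greedy removal of mass appears in [MM, Ch]. Our asymptotic arguments follow the scheme of subadditivity, superadditivity and smoothness for Euclidean functionals [St, Y], whose worst-case version is due to Steele and Snyder [SS]. The constant $J$ comes from a classical Carlson–Levin inequality.

The main new ingredient is Lemma 7. It shows that cells of slightly deficient mass can be repaired cheaply, and it yields both the smoothness and the superadditivity.

## 2. Packings and two basic estimates

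All measures below are finite and have finite $p$-th moment. We write $|\nu|$ for the mass of $\nu$, $\|\cdot\|$ for the total variation norm, and $\mathcal L$ for Lebesgue measure. Cubes are axis-parallel, and a cube $Q$ has side $\ell_Q$ and volume $|Q|$. The ball $B(x,r)$ is open and $\bar B(x,r)$ is closed. Constants $C,c$ depend only on $d,p,q$ and on their subscripts.

A *packing* of $\nu$ is a finite family of pairs $(\sigma_i,a_i)$, where the *cells* $\sigma_i$ are measures of mass one with $\sum_i\sigma_i\le\nu$, and the *centres* $a_i$ lie in $\mathbb R^d$. Its *cost* is $\sum_i\int|x-a_i|^p\,d\sigma_i$, and its *remainder* is $\nu-\sum_i\sigma_i$. It is *full* if the remainder has mass less than one.

Let $F(\nu)$ be the infimum of the costs of full packings of $\nu$. The functional $F$ is translation invariant, and dilation of space by $\lambda$ multiplies it by $\lambda^p$. For a probability measure $\mu$,
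$$F(N\mu)=N\,e_N(\mu)^p .$$
If a packing of $\nu$ has cost $c$ and remainder $\tau$, then
$$F(\nu)\le c+F(\tau).\tag{4}$$

We use the $d$-dimensional Hilbert curve (see, e.g., [HO]). It is a continuous surjection $H:[0,1]\to[0,1]^d$ that maps each interval $[k2^{-dn},(k+1)2^{-dn}]$ into a cube of side $2^{-n}$. If $2^{-d(n+1)}<|s-t|\le2^{-dn}$, then $s$ and $t$ lie in the same or in adjacent intervals of this form. Hence
$$|H(s)-H(t)|\le2\sqrt d\,2^{-n}\le4\sqrt d\,|s-t|^{1/d}.\tag{5}$$
The map $x\mapsto\min H^{-1}(x)$ is lower semicontinuous, so it is a Borel right inverse of $H$.

**Lemma 5.** Let $\nu$ be carried by a closed ball of radius $r$. Then $\nu$ has a full packing in which each $\sigma_i$ is carried by a ball $\bar B(a_i,r_i)$ and $\sum_ir_i^d\le(45r)^d$. Consequently,
$$F(\nu)\le(45r)^p|\nu|^\theta .$$

*Proof.* We may assume the ball is $\bar B(0,1)$. Tile space by half-open cubes of side $d^{-1/2}$. Those meeting the ball lie in $\bar B(0,2)$. Since $\omega_d\le(2\pi e/d)^{d/2}$, there are at most $2^d\omega_dd^{d/2}\le9^d$ of them.

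For each such cube $Q$, lift $\nu|_Q$ to $[0,1]$ by the right inverse of the rescaled Hilbert curve. Cut the lifted measure from left to right into $\lfloor\nu(Q)\rfloor$ pieces of mass one and a remainder, splitting atoms where necessary. The pieces are carried by intervals $I_i$ with disjoint interiors. Push them forward to $Q$, and choose each centre in the image of the corresponding interval. By (5) we may take $r_i=4|I_i|^{1/d}$. So this cube contributes at most $4^d$ to $\sum r_i^d$.

The total remainder has mass less than $9^d$. Pack it fully in any way, with centres $0$ and radii $1$. Then $\sum r_i^d\le9^d(4^d+1)\le45^d$.

Finally, for $n$ cells we have $\sum r_i^p\le n^\theta(\sum r_i^d)^{p/d}$. This is Hölder's inequality if $p<d$, and monotonicity of the $\ell^p$ norms if $p\ge d$. ∎

**Lemma 6.** Let $\nu$ have integer mass, and let $s\ge0$ be a Borel function with $\nu(B(x,s(x)))\le\frac12$ for $\nu$-a.e. $x$. Then $F(\nu)\ge2^{-p-2}\int s^p\,d\nu$.

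*Proof.* For $\nu$-a.e. $x$, a cell $\sigma\le\nu$ has mass at least $\frac12$ outside $B(x,s(x))$. Thus, for every $a$,
$$\frac12\int s^p\,d\sigma\le\iint|x-y|^p\,d\sigma(x)\,d\sigma(y)\le2^{p+1}\int|x-a|^p\,d\sigma .$$
Sum over the cells of a full packing, which add up to $\nu$. ∎

## 3. Proofs of Theorem 1 and Corollary 2

For a finite measure $\nu$ let $\Phi(\nu)=\int_0^\infty\psi(T_\nu(r))\,pr^{p-1}dr$, so that $\Phi(N\mu)=N\Psi_N(\mu)$. Since $\psi$ is nondecreasing and subadditive, so is $\Phi$. Also,
$$\Phi(\nu)\le\int|x|^p\,d\nu,\qquad\text{and}\qquad\Phi(\nu)\le r^p|\nu|^\theta\ \text{ if $\nu$ is carried by }\bar B(0,r).\tag{6}$$

### The upper bound

We prove that every $\nu$ of integer mass $N$ satisfies
$$F(\nu)\le5\cdot45^p\,\Phi(\nu).\tag{7}$$

Write $\nu=\nu_0+\dots+\nu_{N-1}$ as a sum of unit masses in decreasing order of $|x|$, splitting the mass on a sphere where necessary. Then $T_{\nu_0}=\min\{1,T_\nu\}\le\psi(T_\nu)$. So the cell $\nu_0$ with centre $0$ costs at most $\Phi(\nu)$.

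For $k\ge1$ let $R_k=m_\infty(\nu_k)<\infty$. The measures $\nu_0,\dots,\nu_{k-1}$ are carried by $\{|x|\ge R_k\}$, so $T_\nu(r)\ge k$ for $r<R_k$. Pieces with $R_k=0$ cost nothing.

For $j\in\mathbb Z$, let $n_j$ be the number of $k\ge1$ with $2^j<R_k^p\le2^{j+1}$. If $n_j\ge1$, the largest such $k$ is at least $n_j$, so $T_\nu(r)\ge n_j$ whenever $r^p\le2^j$. By Lemma 5, the sum of these $n_j$ pieces has a full packing of cost at most
$$45^p\,2^{j+1}n_j^\theta\le4\cdot45^p\int_{\{2^{j-1}<r^p\le2^j\}}\psi(T_\nu(r))\,pr^{p-1}\,dr .$$
Summing over $j$ proves (7).

### The lower bound for $p>d$

Here $\psi(t)=\min\{t,1\}$. Let $\nu_0$ be the outermost unit piece of $N\mu$, as above, so that $\int|x|^pd\nu_0=\Phi(N\mu)$. Define $N\tilde\mu=\frac12\nu_0+(N-\frac12)\delta_0$. Then $T_{\tilde\mu}\le T_\mu$, and Lemma 6 with $s(x)=|x|$ gives $F(N\tilde\mu)\ge2^{-p-3}\Phi(N\mu)$.

### The lower bound for $p\le d$

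Fix a unit vector $\mathbf e$. For $j\in\mathbb Z$ set
$$w_j=\mu(2^j<|x|\le2^{j+1}),\qquad r_j=2^{j-3},\qquad B_j=\bar B(7r_j\mathbf e,\,r_j).\tag{8}$$
The ball $B_j$ lies in $\{\frac342^j\le|x|\le2^j\}$. Its distance from the origin and from every other $B_i$ exceeds $r_j$.

Let $\tilde\mu$ spread mass $w_j$ uniformly on each $B_j$ and put mass $\mu(\{0\})$ at the origin. Then $T_{\tilde\mu}\le T_\mu$.

Apply Lemma 6 to $N\tilde\mu$, with $s=r_j\min\{1,(2Nw_j)^{-1/d}\}$ on $B_j$ when $w_j>0$, and $s=0$ elsewhere. Since $2^{-p/d}\ge\frac12$,
$$F(N\tilde\mu)\ge2^{-p-3}\sum_jr_j^p\,\psi(Nw_j).$$
On the other hand, $T_\mu(r)\le\sum_jw_j\mathbf 1_{\{r<2^{j+1}\}}$. Subadditivity of $\psi$ therefore gives
$$\Phi(N\mu)\le\sum_j2^{(j+1)p}\psi(Nw_j)=16^p\sum_jr_j^p\,\psi(Nw_j).$$
This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

Let $R:(0,1)\to[0,\infty)$ be the nonincreasing rearrangement of $|x|$ under $\mu$. Since $\psi(NT)/N=\int_0^T\psi'(Nt)\,dt$, Fubini's theorem gives
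$$\Psi_N(\mu)=\int_0^1R(t)^p\,\psi'(Nt)\,dt.\tag{9}$$
Here $\psi'(t)=1$ for $t<1$ and $\psi'(t)=\theta t^{-p/d}$ for $t>1$.

The exponent conjugate to $q/p$ is $d_*/p$, and $\|\psi'(N\cdot)\|_{L^{d_*/p}(0,1)}=A_N^p$. Because $\psi'$ is nonincreasing, equality in Hölder's inequality is attained by a nonincreasing $R$. Therefore
$$\sup\{\Psi_N(\mu):m_q(\mu)\le1\}=A_N^p .$$
Theorem 1 now gives the two-sided bound, since $T_{\tilde\mu}\le T_\mu$ implies $m_q(\tilde\mu)\le m_q(\mu)$.

If $d=d_*$, then $\theta=p/q$ and $A_N^d=N^{-1}(1+\theta^{d/p}\log N)$. This proves assertion 1 and the first part of assertion 2. For the second part, fix $\delta\in(0,1)$. For $N>1/\delta$, splitting (9) at $\delta$ gives
$$\Psi_N(\mu)\le\Big(\int_0^\delta R^q\Big)^{p/q}A_N^p+(N\delta)^{-p/d}\int_0^1R^p .$$
Divide by $A_N^p$, and let $N\to\infty$ and then $\delta\to0$.

For assertion 3, take $R(t)=t^{-1/q}$. Then (9) gives $\Psi_N\ge\theta N^{-p/d}\log N$, and the measure $\tilde\mu$ of Theorem 1 has the required properties. ∎

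## 4. Repair, stability and localization

In this section $0<p<d$, so $0<\theta<1$. The parameters $\eta,\delta,\varepsilon$ lie in $(0,1)$.

**Lemma 7 (repair).** Let $\nu$ be carried by a cube $Q$ of side $\ell$. Let $\sigma_1,\dots,\sigma_n$ be measures with $|\sigma_i|\le1$ and $\sum\sigma_i\le\nu$, and let $a_1,\dots,a_n\in\mathbb R^d$. Put
$$D=1+\sum_i(1-|\sigma_i|)+\Big|\nu-\sum_i\sigma_i\Big| .$$
Then
$$F(\nu)\le(1+\eta)\sum_i\int|x-a_i|^p\,d\sigma_i+C_\eta\,\ell^pD^\theta .$$

*Proof.* Projecting the $a_i$ onto $\bar Q$ does not increase the integrals, so assume $a_i\in\bar Q$. Let $k=\lceil D^{1/d}\rceil$, so that $D\le k^d\le2^dD$. Partition $\bar Q$ into $k^d$ cubes of side $\ell/k$, and group the indices $i$ according to the cube containing $a_i$.

Consider a group $G$, with total deficit $D_G=\sum_{i\in G}(1-|\sigma_i|)\le\#G$. Choose any subset $S\subset G$ with $\lceil D_G\rceil$ elements. Then
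$$\sum_{j\in S}|\sigma_j|-\sum_{i\in G\setminus S}(1-|\sigma_i|)=\lceil D_G\rceil-D_G\in[0,1).$$
We can therefore break up the measures indexed by $S$ and use their mass to complete each $\sigma_i$, $i\in G\setminus S$, to mass one. The reassigned mass is at most $D_G$, and the mass left over is less than one.

When mass at $x$ is reassigned from $j$ to $i$ in the same group,
$$|x-a_i|^p\le\big(|x-a_j|+\sqrt d\,\ell/k\big)^p\le(1+\eta)|x-a_j|^p+C_\eta(\ell/k)^p .$$
Doing this in every group produces a packing of $\nu$ with cost at most
$$(1+\eta)\sum_i\int|x-a_i|^p\,d\sigma_i+C_\eta D(\ell/k)^p,$$
and $Dk^{-p}\le D^\theta$. Its remainder has mass at most $D+k^d\le(1+2^d)D$. Conclude by (4) and Lemma 5. ∎

A first consequence is stability in total variation. If $\nu$ and $\nu'$ are carried by the same cube of side $\ell$, then
$$F(\nu)\le(1+\eta)F(\nu')+C_\eta\,\ell^p\big(1+\|\nu-\nu'\|\big)^\theta.\tag{10}$$
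To see this, write $\nu\wedge\nu'=g\nu'$ with $0\le g\le1$, take a full packing $(\sigma_i,a_i)$ of $\nu'$, and apply Lemma 7 to the measures $g\sigma_i$. Their total deficit is at most $|\nu'-\nu\wedge\nu'|$. The mass of $\nu$ that they leave uncovered is at most $1+|\nu-\nu\wedge\nu'|$. Hence $D\le2+\|\nu-\nu'\|$.

A second consequence is approximate superadditivity. For a cube $Q$, let $Q^\delta$ be the open concentric cube of side $(1+\delta)\ell_Q$.

**Lemma 8 (localization).** Let $Q_1,\dots,Q_m$ be closed cubes of sides $\ell_j$ such that the $Q_j^\delta$ are disjoint. For every $\nu$,
$$\sum_jF(\nu|_{Q_j})\le(1+\eta)F(\nu)+C_\eta\sum_j\ell_j^p\,\nu(Q_j^\delta\setminus Q_j)^\theta+C_{\eta,\delta}\sum_j\ell_j^p .$$
The constants do not depend on $m$, and $C_\eta$ does not depend on $\delta$.

*Proof.* Take a full packing $(\sigma_i,a_i)$ of $\nu$ with cost $c$. Put $I_j=\{i:a_i\in Q_j^{\delta/2}\}$ and
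$$c_j=\sum_{i\in I_j}\int|x-a_i|^p\,d\sigma_i,\qquad c_j'=\sum_i\int_{Q_j}|x-a_i|^p\,d\sigma_i .$$
Then $\sum c_j\le c$ and $\sum c_j'\le c$.

The distance from $Q_j^{\delta/2}$ to the complement of $Q_j^\delta$ is $\delta\ell_j/4$, and so is the distance from $Q_j$ to the complement of $Q_j^{\delta/2}$. By Markov's inequality,
$$\sum_{i\in I_j}\big(1-\sigma_i(Q_j)\big)\le\nu(Q_j^\delta\setminus Q_j)+(\delta\ell_j/4)^{-p}c_j,$$
$$\nu(Q_j)-\sum_{i\in I_j}\sigma_i(Q_j)\le1+(\delta\ell_j/4)^{-p}c_j' .$$
Apply Lemma 7 to $\nu|_{Q_j}$ and the measures $\sigma_i|_{Q_j}$, $i\in I_j$. This gives
$$F(\nu|_{Q_j})\le(1+\eta)c_j+C_\eta\ell_j^p\Big(2+\nu(Q_j^\delta\setminus Q_j)^\theta+\big((\delta\ell_j/4)^{-p}(c_j+c_j')\big)^\theta\Big).$$
Since $\theta<1$, Young's inequality bounds the contribution of the last term by $\eta(c_j+c_j')+C_{\eta,\delta}\ell_j^p$. Sum over $j$, let $c\downarrow F(\nu)$, and replace $\eta$ by $\eta/3$. ∎

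Define the uniform and the worst-case cost of the unit cube:
$$F_{\rm u}(t)=F(t\mathcal L|_{[0,1]^d}),\qquad F_{\rm w}(t)=\sup\{F(\nu):\nu\text{ is carried by }[0,1]^d,\ |\nu|\le t\}.$$
By Lemma 5, $F_{\rm u}(t)\le F_{\rm w}(t)\le Ct^\theta$.

Call a finite family $\mathcal Q$ of disjoint half-open cubes *admissible* if none of them contains $0$ in its interior. Given such a family and numbers $t_Q\ge0$, there are measures $\nu_Q$ carried by $Q$, with $|\nu_Q|\le t_Q$, such that for all $s\ge0$
$$F\Big(s\delta_0+\sum_Q\nu_Q\Big)\ge(1-\varepsilon)\sum_Q\ell_Q^pF_{\rm w}(t_Q)-C_\varepsilon\sum_Q\ell_Q^p.\tag{11}$$
Indeed, choose $\nu_Q$ on the closed concentric cube of side $\ell_Q/(1+\delta)$, with
$$F(\nu_Q)\ge(1+\delta)^{-p}\ell_Q^p\big(F_{\rm w}(t_Q)-1\big).$$
Apply Lemma 8 to these smaller cubes, with $\delta$ and $\eta$ small in terms of $\varepsilon$. The middle term in that lemma vanishes, and (11) follows.

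**Lemma 9.** The limits $\kappa=\lim_{t\to\infty}t^{-\theta}F_{\rm u}(t)$ and $\beta=\lim_{t\to\infty}t^{-\theta}F_{\rm w}(t)$ exist and satisfy (3).

For $p\ge1$ and integer $t$, the first limit is in [Q], and $\kappa$ is the constant in (2).

*Proof.* Fix $t>0$. For $t'\ge t$ let $k=\lfloor(t'/t)^{1/d}\rfloor$, and divide $[0,1)^d$ into $k^d$ equal cubes.

Packing the measure $k^dt\mathcal L$ in each of them, and using (4) and Lemma 5, gives
$$F_{\rm u}(t')\le k^{d-p}F_{\rm u}(t)+C(k^d+t'-k^dt)^\theta .$$
Estimate (11) gives
$$F_{\rm w}(t')\ge k^{d-p}\big((1-\varepsilon)F_{\rm w}(t)-C_\varepsilon\big).$$
As $t'\to\infty$ we have $k^d\sim t'/t$. Hence
$$\limsup_{t'\to\infty}\frac{F_{\rm u}(t')}{t'^{\,\theta}}\le\frac{F_{\rm u}(t)+C}{t^\theta},\qquad\liminf_{t'\to\infty}\frac{F_{\rm w}(t')}{t'^{\,\theta}}\ge\frac{(1-\varepsilon)F_{\rm w}(t)-C_\varepsilon}{t^\theta}.$$
Take the lower limit as $t\to\infty$ in the first inequality. In the second, take the upper limit and then let $\varepsilon\to0$. Both limits therefore exist, and clearly $\kappa\le\beta$.

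A cell with density at most $t$ costs at least as much as the uniform measure on a ball of volume $1/t$ about its centre. That cost is $\frac d{d+p}(t\omega_d)^{-p/d}$, which gives the lower bound in (3).

For the upper bound, let $\nu$ be carried by $[0,1]^d$ with $|\nu|\ge k$, where $k$ is large. Put $r=((k\omega_d)^{1/d}-2)^{-1}$. The average of $\nu(\bar B(x,r))$ over $x\in[-r,1+r]^d$ is at least $k\omega_dr^d/(1+2r)^d=1$. So we can remove from $\nu$ a cell of cost at most $r^p\sim(k\omega_d)^{-p/d}$. For the finitely many small $k$, any cell has bounded cost. Removing cells successively gives $F_{\rm w}(t)\le(1+o(1))\,\omega_d^{-p/d}t^\theta/\theta$. ∎

By Lemma 9, $|F_{\rm w}(t)-\beta t^\theta|\le\varepsilon t^\theta+C_\varepsilon$ for all $t\ge0$. This has two consequences for an admissible family $\mathcal Q$. The first follows by packing each cube separately, and the second follows from (11).

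**(U)** For every probability measure $\mu$, the measure $N\mu$ has a packing whose remainder has mass less than one in each $Q\in\mathcal Q$ and whose cost is at most
$$(\beta+\varepsilon)N^\theta\sum_Q\ell_Q^p\,\mu(Q)^\theta+C_\varepsilon\sum_Q\ell_Q^p .$$

**(L)** Let $w_Q\ge0$ satisfy $\sum w_Q\le1$. For each $N$ there is a probability measure $\mu=s\delta_0+\sum_Q\mu_Q$, with $\mu_Q$ carried by $Q$ and $|\mu_Q|\le w_Q$, such that
$$F(N\mu)\ge(\beta-\varepsilon)N^\theta\sum_Q\ell_Q^p\,w_Q^\theta-C_\varepsilon\sum_Q\ell_Q^p .$$

## 5. Proof of Theorem 3

In parts (b) and (c) we have $p<d$, and $N^{p/d}e_N(\mu)^p=N^{-\theta}F(N\mu)$. Throughout, $h$ denotes a negative integer power of $2$. In (U) and (L) we take $\varepsilon<\beta$.

### Part (b)

Here $\theta=p/q$. Let $N\ge2$, $n=\lceil q^{-1}\log_2N\rceil$ and $K_j=[-2^j,2^j)^d$. For $0\le j<n$, tile $K_{j+1}\setminus K_j$ by half-open cubes of side $h2^j$. These cubes form an admissible family $\mathcal Q$, with at most $C_h$ cubes in each shell, and
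$$\sum_Q\ell_Q^p\le C_h2^{np}\le C_hN^\theta .$$
Let $r_Q=\inf_Q|x|$, $R_Q=\sup_Q|x|$ and $\lambda=1+h\sqrt d$. Then $1\le r_Q\le R_Q\le\lambda r_Q$. In polar coordinates,
$$Z:=\int_{K_n\setminus K_0}|x|^{-d}\,dx=n\,d\,\omega_d\log2\sim\frac{d\,\omega_d}q\log N .$$

*Upper bound.* Let $m_q(\mu)\le1$. By Hölder's inequality,
$$\sum_Q\ell_Q^p\mu(Q)^\theta\le\Big(\sum_Q|Q|\,r_Q^{-d}\Big)^{p/d}\Big(\sum_Qr_Q^q\,\mu(Q)\Big)^\theta\le\lambda^pZ^{p/d}.$$
The remainder $\tau$ in (U) has integer mass. Split it over $K_0$, the $n$ shells and the complement of $K_n$. By (6),
$$\Phi(\tau)\le CN^\theta+C_h\sum_{j<n}2^{jp}+N\int_{|x|\ge2^n}|x|^p\,d\mu\le C_hN^\theta,$$
because the last term is at most $N2^{n(p-q)}\le N^\theta$. Now (4), (7) and (U) give
$$N^{p/d}E_N^p\le(\beta+\varepsilon)\lambda^pZ^{p/d}+C_{\varepsilon,h}.$$

*Lower bound.* Put
$$Z'=\sum_Q|Q|\,R_Q^{-d}\ge\lambda^{-d}Z,\qquad w_Q=|Q|\,R_Q^{-d-q}/Z' .$$
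Then $\sum w_Q\le\sum w_QR_Q^q=1$, so the measure in (L) has $m_q\le1$. Since $(d+q)\theta=d$, we have $\sum\ell_Q^pw_Q^\theta=(Z')^{p/d}$. Therefore
$$N^{p/d}E_N^p\ge(\beta-\varepsilon)\lambda^{-p}Z^{p/d}-C_{\varepsilon,h}.$$

Divide both bounds by $(\log N)^{p/d}$. Let $N\to\infty$, and then $\varepsilon,h\to0$. ∎

### Part (c)

We first show that
$$J=\max\Big\{\int f^\theta:\ f\ge0,\ \int f\le1,\ m_q(f\,dx)\le1\Big\}.\tag{12}$$
For $q=\infty$ this is Hölder's inequality, and the maximizer $f_*$ is the uniform density on the unit ball.

For $q<\infty$ we have $u+v=d/p$ and $v>1$. Beta integrals give
$$I:=\int(1+|x|^q)^{-d/p}dx=\omega_d\frac{\Gamma(u+1)\Gamma(v)}{\Gamma(u+v)},\qquad\int|x|^q(1+|x|^q)^{-d/p}dx=\frac{u}{v-1}\,I .$$
Let $r^q=(v-1)/u$ and $f_*=(r^dI)^{-1}(1+|x/r|^q)^{-d/p}$. Both constraints in (12) hold with equality for $f_*$, and
$$f_*^{\theta-1}=(r^dI)^{p/d}\big(1+|x/r|^q\big).$$
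Integrating the concavity inequality $f^\theta\le f_*^\theta+\theta f_*^{\theta-1}(f-f_*)$ shows that $f_*$ is a maximizer. Finally, $\int f_*^\theta=(r^dI)^{p/d}(1+r^{-q})=J$. This proves (12).

Note that dilating a density by $\lambda$, with its mass fixed, multiplies $m_q$ by $\lambda$ and $\int f^\theta$ by $\lambda^p$. Let $L\ge2$ be an integer, and let $\mathcal Q$ tile $K=[-L,L)^d$ by half-open cubes of side $h$.

*Upper bound.* Let $m_q(\mu)\le1$ and $f=\sum_Q\mu(Q)|Q|^{-1}\mathbf 1_Q$. The measure $f\,dx$ is obtained from $\mu|_K$ by moving mass a distance at most $h\sqrt d$. Hence $m_q(f\,dx)\le\lambda_h$, where $\lambda_h$ is independent of $\mu$ and tends to $1$ as $h\to0$. By (12),
$$\sum_Qh^p\mu(Q)^\theta=\int f^\theta\le\lambda_h^pJ .$$
The remainder $\tau$ in (U) satisfies $\Phi(\tau)\le C_{L,h}+N^\theta\Lambda(\mu|_{K^c})$. If $q=\infty$, the last term vanishes. If $q<\infty$, then $q\theta>p$ and
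$$\Lambda(\mu|_{K^c})\le\int_0^\infty\max(r,L)^{-q\theta}\,pr^{p-1}\,dr=CL^{p-q\theta}.$$
Use (4), (7) and (U). Letting $N\to\infty$, then $\varepsilon,h\to0$, and then $L\to\infty$, we obtain $\limsup N^{p/d}E_N^p\le\beta J$.

*Lower bound.* Let $g$ be the dilate of $f_*$ by a factor $\lambda<1$, and put $w_Q=\int_Qg$. For small $h$, the measure in (L) has $m_q\le1$. By Jensen's inequality, $\sum h^pw_Q^\theta\ge\int_Kg^\theta$. Thus
$$\liminf_N N^{p/d}E_N^p\ge(\beta-\varepsilon)\int_Kg^\theta .$$
Let $\varepsilon\to0$, $L\to\infty$ and $\lambda\to1$. ∎

### Part (a)

By scaling,
$$G_N:=N^{p/d_*}E_N^p=\sup\Big\{F(\nu):|\nu|=N,\ \int|x|^q\,d\nu\le1\Big\}.$$
For $q=\infty$, the last constraint means that $\nu$ is carried by $\bar B(0,1)$. By Corollary 2, $G_N$ is bounded above and bounded away from zero. It remains to prove that it converges.

*The case $d<d_*$.* Let $N\ge2$, and let $\nu$ satisfy the constraints. It has mass at least $N/2$ in $\bar B(0,(2/N)^{1/q})$. Apply Lemma 5 to its restriction to this ball. There are at least $\lfloor N/2\rfloor$ cells, so one of them has radius at most $CN^{-1/q-1/d}$. Removing that cell gives
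$$G_N\le G_{N-1}+CN^{-p/q-p/d}.$$
The condition $d<d_*$ says that $p/q+p/d>1$. Hence $G_N+C\sum_{k>N}k^{-p/q-p/d}$ is finite and nonincreasing, and $G_N$ converges.

*The case $q=\infty$, $p=d$.* Fix $\varepsilon\in(0,\frac12)$ and put $A=45^d+1$. Cover $\bar B(0,1)$ by finitely many closed balls of radius $\varepsilon^3$ centred in it. Let $\nu$ be carried by $\bar B(0,1)$ and have mass $N\ge N_0(\varepsilon)$. If $N_0$ is large enough, one of these balls, $B=\bar B(z,\varepsilon^3)$, satisfies
$$\nu(B)\ge A(\varepsilon^2-\varepsilon^3)^{-d}.$$

Let $M\ge N$. Take a full packing $(\sigma_i,a_i)$ of $\nu+(M-N)\delta_z$ with cost $c\le G_M+\varepsilon$. By Lemma 5, $c\le A$. Let $I=\{i:|a_i-z|\ge\varepsilon^2\}$. Markov's inequality gives $\sum_{i\in I}\sigma_i(B)\le\nu(B)$. Therefore the cells
$$\tilde\sigma_i=\sigma_i|_{B^c}+\frac{\sigma_i(B)}{\nu(B)}\,\nu|_B,\qquad i\in I,$$
with centres $a_i$, form a packing of $\nu$. The cost of $\tilde\sigma_i$ is at most $\big(\frac{1+\varepsilon}{1-\varepsilon}\big)^d$ times that of $\sigma_i$.

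Outside $B$, the remainder $\tau$ of this packing equals $\sum_{i\notin I}\sigma_i$. Pack $\tau|_{\bar B(z,\varepsilon)}$ by Lemma 5, at cost at most $(45\varepsilon)^d$. Divide all that is left into cells with centre $z$. The part left inside $\bar B(z,\varepsilon)$ has mass less than one and costs at most $\varepsilon^d$. For $|x-z|>\varepsilon$ and $i\notin I$, we have $|x-z|\le(1-\varepsilon)^{-1}|x-a_i|$. Adding the costs and taking the supremum over $\nu$,
$$G_N\le\Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^d(G_M+\varepsilon)+A\varepsilon^d\qquad\text{for all }M\ge N\ge N_0(\varepsilon).$$
Since $\varepsilon$ is arbitrary, $\limsup G_N\le\liminf G_M$. ∎

## 6. Proof of Theorem 4

Fix an integer $L\geq1$, and tile $K=[-L,L)^d$ by half-open dyadic cubes $Q$ of side $h$. Let $c_Q=|Q|^{-1}\int_Q\rho$, and put
$$\rho_h=\sum_Qc_Q\mathbf 1_Q,\qquad\zeta_h=\sum_Q\frac{\|(\mu-c_Q\mathcal L)|_Q\|}{|Q|}\,\mathbf 1_Q .$$
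By the Lebesgue differentiation theorem, applied to $\rho$ and to $\mu^s$, we have $\rho_h\to\rho$ and $\zeta_h\to0$ a.e. on $K$ as $h\to0$. Both families are bounded in $L^1(K)$. Since $\theta<1$, their $\theta$-th powers are uniformly integrable. Thus
$$\int_K\rho_h^\theta\to\int_K\rho^\theta,\qquad\int_K\zeta_h^\theta\to0.\tag{13}$$

Let $Q'\subset Q$ be any cube. By scaling and Lemma 9, $N^{-\theta}F(Nc_Q\mathcal L|_{Q'})\to\kappa c_Q^\theta|Q'|$. Also,
$$h^p\,\|(\mu-c_Q\mathcal L)|_Q\|^\theta=\int_Q\zeta_h^\theta .$$
Applying (10) in both directions gives
$$\limsup_NN^{-\theta}F(N\mu|_{Q'})\le(1+\eta)\kappa c_Q^\theta|Q'|+C_\eta\int_Q\zeta_h^\theta,\tag{14}$$
$$(1+\eta)\liminf_NN^{-\theta}F(N\mu|_{Q'})\ge\kappa c_Q^\theta|Q'|-C_\eta\int_Q\zeta_h^\theta.\tag{15}$$

**Part (a).** In each $Q$ choose a strictly smaller closed concentric cube $Q'$. For small $\delta$, the enlargements $(Q')^\delta$ are disjoint. Because $Q'$ is closed, $\mu((Q')^\delta\setminus Q')\to0$ as $\delta\to0$.

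Apply Lemma 8 to $N\mu$ and divide by $N^\theta$. Letting $N\to\infty$, then $\delta\to0$, and then $\eta\to0$, we get
$$\liminf_NN^{-\theta}F(N\mu)\ge\sum_Q\liminf_NN^{-\theta}F(N\mu|_{Q'}).$$
Insert (15) and let $|Q'|\uparrow|Q|$. For every $\eta$ this gives
$$(1+\eta)\liminf_NN^{-\theta}F(N\mu)\ge\kappa\int_K\rho_h^\theta-C_\eta\int_K\zeta_h^\theta .$$
Now let $h\to0$ using (13), then $\eta\to0$, and then $L\to\infty$.

**Part (b).** Take nearly optimal full packings of the measures $N\mu|_Q$. Together they form a packing of $N\mu$. Its remainder $\tau$ has integer mass and satisfies $\Phi(\tau)\le C_{L,h}+N^\theta\Lambda(\mu|_{K^c})$. By (4), (7), and (14) with $Q'=Q$,
$$\limsup_NN^{-\theta}F(N\mu)\le(1+\eta)\kappa\int_K\rho_h^\theta+C_\eta\int_K\zeta_h^\theta+C\Lambda(\mu|_{K^c}).$$
The right side is finite, so $\int\rho^\theta<\infty$ by part (a). Let $h\to0$, then $\eta\to0$, and then $L\to\infty$. The last term tends to zero by dominated convergence, since $\Lambda(\mu)<\infty$. Together with part (a), this proves the formula.

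**Part (c).** Use the notation (8). By subadditivity of $t\mapsto t^\theta$, we have $\Lambda(\mu)\le\sum_j2^{(j+1)p}w_j^\theta$. Hence $\sum_{j\ge0}2^{jp}w_j^\theta=\infty$.

Choose disjoint finite sets $S_k\subset\{j\ge0:w_j>0\}$ with $\sum_{j\in S_k}2^{jp}w_j^\theta\ge k$. Choose integers $N_k\ge k$ with $N_kw_j\ge1$ for all $j\in S_k$. For $j\in S_k$ put
$$n_j=\lceil2N_kw_j\rceil\le3N_kw_j,\qquad s_j=r_jn_j^{-1/d}.$$
The balls of radius $s_j$ around a maximal $s_j$-separated subset of $B_j$ cover $B_j$. By comparing volumes, this subset has at least $n_j$ points. Let $\hat\mu$ give mass $w_j/n_j$ to each of $n_j$ such points, for every $j\in\bigcup_kS_k$, and put the remaining mass at $0$. Then $\hat\mu$ is purely atomic and $T_{\hat\mu}\le T_\mu$.

For $j\in S_k$, each atom of $N_k\hat\mu$ in $B_j$ has mass at most $\frac12$ and lies at distance at least $s_j$ from every other atom. Apply Lemma 6 with $s=s_j$ on these atoms and $s=0$ elsewhere:
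$$F(N_k\hat\mu)\ge2^{-p-2}\sum_{j\in S_k}N_kw_js_j^p\ge c\,N_k^\theta\sum_{j\in S_k}2^{jp}w_j^\theta\ge c\,k\,N_k^\theta .$$
Thus $N_k^{p/d}e_{N_k}(\hat\mu)^p\to\infty$. ∎
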